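\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\GS}{\operatorname{GS}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A short proof of H\"older approximation\\ by Lipschitz-constrained GroupSort2 networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-4em}

\begin{abstract}
Gonz\'alez-Sanz, Kunkel and Langer recently studied GroupSort2 networks whose hidden weight matrices have absolute row sums at most one. They proved that, over a range of widths $w$ and depths $L$, these networks approximate $\alpha$-H\"older functions on $[0,1]^q$ at the rate $(w^2L)^{-\alpha/q}$, with a bounded output row when $\alpha>1$. We give a short, self-contained proof of every case of their theorem. Each dyadic scale is handled by a minimum of polynomials plus distance penalties, which replaces their construction of localized Taylor sums.

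The argument also yields more. The required depth drops from $[\log(ew)]^2$ to $\log(ew)$. One optional extra step lowers the smoothness needed at such depths from $(q+1)/2$ to $(q+2)/4$.
\end{abstract}

\tableofcontents

\section{Introduction}
A bound on the product of the operator norms of a network certifies its Lipschitz constant, but it also restricts the constructions available for approximation. With unit row sums in the hidden layers, adding $M$ subnetworks multiplies the norm of the output row by $M$, even when their supports are disjoint. This obstructs the usual approach to smooth functions, which adds one local polynomial for each cell of a grid.

\citet[Theorem~3.1]{GKL} overcame this obstruction for the GroupSort2 activation. Their approximation theorem is the foundation of their results on regression and flow matching. Its proof keeps the sum of localized polynomials and arranges the terms in families with at most one nonzero member at each point. This calls for multiplication networks that vanish exactly, residue classes on both a coarse and a fine grid, a further division of the coarse cubes into groups, and separate running maxima and minima for the two signs. A minimum of $M$ subnetworks, on the other hand, costs nothing in norm, whatever their supports are. {\it Can the minimum take over the entire task of localization?}

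\subsection{Main contributions}
We show that it can, and obtain the following.

\paragraph{\it A short proof of the approximation theorem.}
We prove the full statement of \citet[Theorem~3.1]{GKL}, recalled as Theorem~\ref{th:gkl}. The construction at one scale is formula \eqref{eq:formula}. Its pieces need not vanish anywhere, and their accuracy away from their own cells is irrelevant. Hence we need no localized monomials, no residue classes on the fine grid, no groups of coarse cubes and no splitting by sign. The scales are then added, and their costs form geometric series, so no normalization factors have to be optimized. The proof uses no result from the literature beyond Taylor's theorem.

\paragraph{\it One bound for all smoothness regimes.}
The cases $\alpha<1$, $\alpha=1$ and $\alpha>1$ are read off from a single estimate, Theorem~\ref{th:main}. It needs only $L\gtrsim\log(ew)$, and it weakens the additional depth condition for $1<\alpha<(q+1)/2$.

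\paragraph{\it A lower smoothness threshold.}
A change of basis in one linear map extends the range of shallow architectures to $\alpha\ge(q+2)/4$, see Proposition~\ref{prop:walsh}. This step is not needed for Theorem~\ref{th:gkl}.

\subsection{Related work}
\textit{Sorting activations and minima of cones.}
\citet{Anil} proved universality of norm-constrained GroupSort networks, and \citet{Tanielian} bounded their size for Lipschitz targets. The minimum we use is a variant of the extension formula of \citet{McShane}. It appears in \citet[Lemmas~A.5 and~D.6]{GKL}, for smoothness at most one and for joining rectangles in flow matching. We use it inside each scale as well, after folding the domain, so that one piece serves many cells.

\paragraph{\it Two-scale and multiscale constructions.}
Storing $w^2$ coefficients in one matrix that acts on indicators of coarse cubes is an idea found in \citet{KohlerLanger} and \citet{GKL}. A univariate counterpart is due to \citet{Daubechies}. In \citet{GKL}, depth is spent on successive groups of coarse cubes. Here the coarse indicators are computed once per scale, and depth is spent on the positions inside a coarse cube. We keep from \citet{GKL} the telescoping sum of Taylor quasi-interpolants. Related decompositions for ReLU networks occur in \citet{Siegel} and \citet{Shi}.

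\paragraph{\it Polynomials and parameter bounds.}
The series for the square is that of \citet{Yarotsky}. Its form with folds of slope one is used by \citet[Lemma~A.2]{GKL} and by \citet{Shi}. Rescaling by positive homogeneity is standard, and the truncation of biases in Lemma~\ref{lem:network} comes from the proof of \citet[Proposition~B.1]{GKL}. We include proofs of these facts.

\paragraph{\it Outline.}
Section~\ref{sec:networks} defines the networks and a convenient way to build them. Section~\ref{sec:approx} states the results. Appendix~\ref{app:main} contains the complete proof of the approximation theorem, and Appendix~\ref{app:walsh} the refinement.

\paragraph{\it Notation.}
Let $I=[0,1]^q$. Distances and Lipschitz constants refer to the maximum norm, and $\|u\|_\infty=\sup_I|u|$. We write $\mathcal D_j$ for the set of closed dyadic cubes of side $2^{-j}$ in $I$, and $t_\pm=\max\{\pm t,0\}$. The norm $\|f\|_{C^\alpha(I)}$ is the largest of the sup-norms of the derivatives of order at most $\lfloor\alpha\rfloor$ and, for noninteger $\alpha$, of the $(\alpha-\lfloor\alpha\rfloor)$-H\"older seminorms of those of order $\lfloor\alpha\rfloor$. Unless stated otherwise, constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $q$, $\alpha$ and $H$.

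\section{GroupSort networks and circuits}\label{sec:networks}
The activation $\GS$ cuts a vector of even length into consecutive pairs and replaces each pair $(u,v)$ by $(\max\{u,v\},\min\{u,v\})$. A network with $L$ hidden layers is a map
\[
 g=a_L\circ\GS\circ a_{L-1}\circ\cdots\circ\GS\circ a_0,
 \qquad a_\ell(z)=W_\ell z+b_\ell .
\]
The class $\mathcal F(L,w,b,B,H)$ consists of the functions $\clip_{[-H,H]}\circ g$, where $g:\R^q\to\R$ has hidden widths at most $w$, all its weights and biases lie in $[-b,b]$, and
\[
 \max_i\sum_j|(W_\ell)_{ij}|\le1\quad(0\le\ell<L),
 \qquad \sum_j|(W_L)_{1j}|\le B .
\]

It is easier to compute without constraints and to normalize once at the end. A \emph{circuit} is a layered family of functions, called nodes. Layer zero holds the input coordinates. Every later node is $\max\{A,A'\}$, where $A$ and $A'$ are arbitrary affine functions of the nodes of the previous layer. The outputs are affine functions of the last layer. The depth is the number of layers after layer zero, and the width is the largest number of nodes in a layer. Minima are obtained by changing signs. We define the \emph{slope} $\sigma$ recursively by
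\[
 \sigma(x_i)=1,\qquad
 \sigma\Bigl(c+\sum_ia_iv_i\Bigr)=\sum_i|a_i|\,\sigma(v_i),\qquad
 \sigma(\max\{A,A'\})=\max\{\sigma(A),\sigma(A')\}.
\]
By induction, the slope bounds the Lipschitz constant. Substituting functions of slope at most $K$ into a circuit of slope $K'$ gives slope at most $KK'$.

\begin{lemma}\label{lem:network}
Let $g:\R^q\to\R$ be computed by a circuit of width $N$ and depth $d$. If $w\ge2N$, $L\ge d$ and $B\ge\max\{2,\sigma(g),|g(0)|\}$, then $\clip_{[-H,H]}\circ g$ agrees on $I$ with a member of $\mathcal F(L,w,B,B,H)$.
\end{lemma}

A value $v$ can be stored for later use as $\max\{v,v\}$. This takes one node per layer and leaves its slope unchanged. Circuits can therefore be run side by side, which adds their widths, or one after another, which adds their depths. We need three elementary circuits.

\paragraph{\it Long minima.}
Suppose that $O(N)$ values are stored, and that each of $M$ functions can be computed from them in $d\ge1$ layers with $O(1)$ further nodes per layer. Divide the functions into at most $\min\{M,N\}$ lists of length at most $\lceil M/N\rceil$. Go through the lists side by side, keeping a running minimum for each, and then compare these minima in pairs. This computes the minimum of all $M$ functions with
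\begin{equation}\label{eq:lists}
 \text{width }O(N)\quad\text{and}\quad O\bigl(d\lceil M/N\rceil+\log M\bigr)\text{ further layers}.
\end{equation}
Its slope is the largest of the $M$ slopes.

\paragraph{\it Distances.}
For $Q=\prod_i[a_i,b_i]$, the function $\dist(x,Q)=\max_i\max\{0,a_i-x_i,x_i-b_i\}$ has a circuit of bounded width and depth and of slope one.

\paragraph{\it Folds.}
For $t\in[0,1]$ let $T_j(t)=\dist(t,2^{1-j}\Z)$, so that
\begin{equation}\label{eq:fold}
 T_0(t)=t,\qquad T_{j+1}=\min\{T_j,\,2^{-j}-T_j\}.
\end{equation}
Applied to each coordinate, $T_j$ has a circuit of width $q$, depth $j$ and slope one. It maps each cube of $\mathcal D_j$ onto $[0,2^{-j}]^q$ by an affine isometry.

\section{Approximation of H\"older functions}\label{sec:approx}
Fix an integer $q\ge1$, $\alpha>0$, $H\ge1$ and a function $f$ with $\|f\|_{C^\alpha(I)}\le H$. For $0<\epsilon\le1$ put
\[
 \Lambda(\epsilon)=
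 \begin{cases}
 \epsilon^{-(1-\alpha)/\alpha},&0<\alpha<1,\\
 \log(e/\epsilon),&\alpha=1,\\
 1,&\alpha>1.
 \end{cases}
\]

\subsection{The approximation theorem}
The statement to be proved is the following.

\begin{theorem}[{\citealp[Theorem~3.1]{GKL}}]\label{th:gkl}
Let $0<\epsilon\le1$, $L\ge2$, and take the even integer $w$ and the constants $C_B,C_b$ large enough. In each of the following cases, some $g\in\mathcal F(L,w,C_bB,B,H)$ satisfies $\|f-g\|_\infty\lesssim\epsilon$.
\begin{enumerate}
\item[(i)] $\alpha<1$, $w$ is fixed, $L\gtrsim\epsilon^{-q/\alpha}$, and $B=C_B\Lambda(\epsilon)$.
\item[(ii)] $\alpha\ge1$, $L\gtrsim[\log(ew)]^2$ and $w^2L\gtrsim\epsilon^{-q/\alpha}$, together with $L\ge w^{(q+1-2\alpha)/(\alpha-1)}$ if $1<\alpha<(q+1)/2$. Here $B=C_B(\Lambda(\epsilon)+w^{1-1/q})$ if $\alpha=1$, and $B=C_B$ if $\alpha>1$.
\item[(iii)] $\alpha=1$, $L\gtrsim\epsilon^{-q}$, and $B=C_B$.
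\end{enumerate}
\end{theorem}

The constants implicit in the hypotheses may be any fixed positive numbers. The error constant and the threshold for $w$ then depend on them too. Case (iii) is a direct use of McShane's formula. Cases (i) and (ii) follow from one estimate.

\begin{theorem}\label{th:main}
Let $\gamma=\min\{\alpha,(q+1)/2\}$. There is a constant $C_0$ such that, for all $0<\epsilon\le1$, even $w\ge C_0$ and $L\ge C_0\log(ew)$, some $g\in\mathcal F(L,w,B,B,H)$ satisfies
\begin{equation}\label{eq:main}
 \|f-g\|_\infty\lesssim\epsilon+(w^2L)^{-\alpha/q},
 \qquad\text{where}\qquad
 B\lesssim\Lambda(\epsilon)+\Bigl(\frac{w^{q+1-2\gamma}}{L^{\gamma}}\Bigr)^{1/q}.
\end{equation}
\end{theorem}

\begin{remark}[Admissible depths]
For $1<\alpha<(q+1)/2$, the bound $B$ stays bounded as soon as $L\gtrsim w^{(q+1-2\alpha)/\alpha}$. The exponent has denominator $\alpha$ in place of $\alpha-1$, so it no longer diverges as $\alpha\downarrow1$.
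\end{remark}

\textit{Proof sketch.}
Up to a small error, $f$ is a sum of continuous piecewise polynomials on the grids $\mathcal D_j$, of size $O(2^{-j\alpha})$. For one of them, choose a coarser grid $\mathcal D_k$ and fold all its cubes onto a single cube. A fine cell is then described by its coarse cube $P$ and its folded position $R$. For each $R$, one linear combination of coarse indicators returns the coefficients of the cell $(P,R)$, simultaneously for many $P$. We evaluate the resulting polynomial, add a multiple of the distance from the folded point to $R$, and minimize over $R$. A network of width of order $w$ holds $w$ indicators and treats $w$ positions at a time. It therefore covers $w^2$ cells in each round.

\subsection{A lower smoothness threshold and its optimality}
The second term in the bound for $B$ comes from the $\ell_1$-norm of the linear combination just described. In the Walsh basis, this norm is smaller by a square root.

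\begin{proposition}\label{prop:walsh}
Theorem~\ref{th:main} remains true when $q+1$ is replaced by $q/2+1$, both in the definition of $\gamma$ and in \eqref{eq:main}.
\end{proposition}

Thus depth of order $\log(ew)$ and bounded $B$ give the rate $(w^2L)^{-\alpha/q}$ whenever $\alpha>1$ and $\alpha\ge(q+2)/4$. At $\alpha=1$, the term $w^{1-1/q}$ in Theorem~\ref{th:gkl} can be replaced by $w^{1/2-1/q}$. Whether the larger term is necessary was left open in \citet[Section~3.2]{GKL}.

\begin{remark}[Optimality of the threshold]
This remark relies on two cited estimates and is not used elsewhere. Let $q\ge3$, let $B$ be fixed and $L\asymp[\log(ew)]^2$. The proof of \citet[Proposition~B.1]{GKL} shows that $\bigcup_b\mathcal F(L,w,b,B,H)$ has sup-norm entropy at radius $u\in(0,1)$ at most a constant times
\[
 w(L+1)^{1+\frac{2q}{q+2}}\,u^{-\frac{2q}{q+2}}\,[\log(ew(L+1)/u)]^2 .
\]
The H\"older ball has entropy of order $u^{-q/\alpha}$ \citep{KT}. Approximating it within $u\asymp(w^2L)^{-\alpha/q}$ therefore requires $w^2\lesssim w^{1+4\alpha/(q+2)}(\log w)^{O(1)}$. For $w\to\infty$, this forces $\alpha\ge(q+2)/4$.
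\end{remark}

\section{Conclusion}
Minima with distance penalties suffice to localize polynomials under layerwise norm constraints. They give a short proof of the approximation theorem and enlarge its range of architectures. The regression bounds of \citet[Section~5]{GKL} use that theorem only through its statement, so the present proof can be substituted there. Their flow-matching theorem also requires an approximation by polynomials of growing degree, which we have not revisited.

\appendix

\section{Proof of Theorems~\ref{th:gkl} and~\ref{th:main}}\label{app:main}
We begin with the two theorems. The lemmas they use follow in the subsections.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textit{Step 1: Dyadic decomposition.}
Let $p_a$ be the Taylor polynomial of $f$ at $a$ of degree $\lceil\alpha\rceil-1$, and set
\[
 f_j(x)=\sum_{a\in2^{-j}\Z^q\cap I}p_a(x)\prod_{i=1}^q\bigl(1-2^j|x_i-a_i|\bigr)_+ .
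\]
The products are nonnegative, sum to one on $I$, and vanish unless $\dist(x,a)<2^{-j}$. Taylor's theorem gives $\|f-f_j\|_\infty\lesssim2^{-j\alpha}$. With $f_{-1}=0$ and a suitable constant $C_1$, we can therefore write
\[
 f_j-f_{j-1}=C_12^{-j\alpha}u_j,\qquad\|u_j\|_\infty\le1,\qquad j\ge0 .
\]
On each cube of $\mathcal D_j$, the function $u_j$ is a polynomial of degree at most $m=q+\lceil\alpha\rceil-1$.

\medskip\noindent\textit{Step 2: One circuit per scale.}
Let $k,s\ge0$ and $0\le J\le n:=2k+s$ be integers, to be chosen in Step~4. For $0\le j\le J$, write $r=n-j$ and put
\[
 k_j=\max\{0,\lfloor k-3r/4\rfloor\},\qquad
 N_j=\lceil2^{q(k-r/8)}\rceil,\qquad
 \eta_j=2^{-(\alpha+1)r}.
\]
Then $N_j\ge2^{k_jq}$, and $k_j\le j$ because $k\le n/2$. Since $k_j\ge k-3r/4-1$, we also have $2^{(j-k_j)q}/N_j\le2^{q(s+1-r/8)}$. Lemma~\ref{lem:scale} provides a circuit $g_j$ of width $O(N_j)$ and depth $d_j$ such that
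\begin{gather*}
 \|u_j-g_j\|_\infty\le\eta_j,\qquad
 \sigma(g_j)\lesssim2^j+2^{(k-3r/4)(q+1)},\\
 d_j\lesssim1+n+(1+r)2^{q(s-r/8)} .
\end{gather*}

\noindent\textit{Step 3: Adding the scales.}
Let $g=C_1\sum_{j=0}^J2^{-j\alpha}g_j$. Since $2^{-j\alpha}\eta_j=2^{-n\alpha}2^{-r}$,
\begin{equation}\label{eq:error}
 \|f-g\|_\infty\le\|f-f_J\|_\infty+2C_12^{-n\alpha}\lesssim2^{-J\alpha}.
\end{equation}
The definition of $\gamma$ gives $2^{-j\alpha}\le2^{-j\gamma}\le2^{-n\gamma}2^{r(q+1)/2}$. Hence
\begin{equation}\label{eq:slope}
 \sigma(g)\lesssim\sum_{j=0}^J2^{j(1-\alpha)}+2^{k(q+1)-n\gamma}\sum_{r\ge0}2^{-r(q+1)/4}
 \lesssim\sum_{j=0}^J2^{j(1-\alpha)}+2^{k(q+1-2\gamma)-s\gamma}.
\end{equation}
If $s\le k$, then $n\le3k$, and we run the $g_j$ side by side. The width is of order $\sum_jN_j\lesssim2^{kq}+n\lesssim2^{kq}$, and the depth is $\max_jd_j\lesssim k+2^{sq}$. If $s>k$, then $n\le3s$, and we run them one after another, storing $x$ and the partial sum. The width is again $O(2^{kq})$, and the depth is of order $\sum_j(1+d_j)\lesssim(1+n)^2+2^{sq}\lesssim2^{sq}$. In both cases $g$ has width at most $C_22^{kq}$ and depth at most $C_2(k+2^{sq})$, for a constant $C_2\ge1$.

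\medskip\noindent\textit{Step 4: Choice of the parameters.}
Let $k$ and $s$ be the largest integers with $2C_22^{kq}\le w$ and $2C_22^{sq}\le L$. For $C_0$ large enough, both are nonnegative and $C_2k\le L/2$. So $g$ has width at most $w/2$ and depth at most $L$. Take
\[
 J=\min\bigl\{n,\lceil\alpha^{-1}\log_2(1/\epsilon)\rceil\bigr\}.
\]
As $2^{kq}\asymp w$ and $2^{sq}\asymp L$, the estimates \eqref{eq:error} and \eqref{eq:slope} become the two bounds in \eqref{eq:main}. Moreover, $|g(0)|\lesssim1\le\Lambda(\epsilon)$. Lemma~\ref{lem:network} turns $g$ into a network, and clipping does not increase the error because $|f|\le H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gkl}]
The network classes increase with $w$, $b$ and $B$. In (i) and (iii) we may assume that $L$ exceeds any given constant, since otherwise $\epsilon\gtrsim1$ and $g=0$ suffices.

For (i), apply Theorem~\ref{th:main} with the smallest admissible width. The last term in \eqref{eq:main} is then bounded.

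For (ii), the condition $L\ge C_0\log(ew)$ holds for large $w$. The last term in \eqref{eq:main} is at most $w^{1-1/q}$ if $\alpha=1$, and at most one if $\alpha\ge(q+1)/2$. It is also at most one in the remaining range, where $w^{q+1-2\alpha}\le L^{\alpha-1}$.

For (iii), note that $f$ is $qH$-Lipschitz, and pick a point $a_Q$ in each $Q\in\mathcal D_J$. By Lemma~\ref{lem:min}, the function $\min_{Q\in\mathcal D_J}\{f(a_Q)+2qH\dist(\cdot,Q)\}$ is within $qH2^{-J}$ of $f$. By \eqref{eq:lists} with $N=1$, it has bounded width, depth $O(2^{Jq})$ and slope $2qH$. Choose $J$ with $2^{Jq}\asymp L$ so that the depth is at most $L$, and apply Lemma~\ref{lem:network}.
\end{proof}

\subsection{Approximation of piecewise polynomials}
The next lemma contains the whole localization argument. Its constants depend only on $q$ and $m$.

\begin{lemma}\label{lem:scale}
Let $0\le k\le j$ and $N\ge2^{kq}$ be integers, and let $0<\eta\le1$. Suppose that $u:I\to[-1,1]$ is a polynomial of degree at most $m$ on each closed cube of $\mathcal D_j$. Then there is a circuit $g$ with $\|u-g\|_\infty\le\eta$ and
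\[
 \text{width}\lesssim N,\qquad
 \text{depth}\lesssim j+\Bigl\lceil\frac{2^{(j-k)q}}N\Bigr\rceil\log\frac e\eta,\qquad
 \sigma(g)\lesssim2^j+2^{k(q+1)} .
\]
\end{lemma}

\begin{proof}
Let $\Pi(c,y)=\sum_{|\beta|\le m}c_\beta y^\beta$, regarded as one polynomial in $(c,y)$. The map $2^jT_j$ sends each $Q\in\mathcal D_j$ affinely onto $I$, so
\[
 u=\Pi(c_Q,2^jT_j)\quad\text{on }Q
\]
for a coefficient vector $c_Q$. All norms on polynomials of degree at most $m$ are equivalent. Hence the entries of $c_Q$ are bounded by a constant $\rho\ge1$, and $u$ is $O(2^j)$-Lipschitz on each $Q$, and thus on $I$. Let $\Pi_\eta$ be the circuit of Lemma~\ref{lem:poly} for $\Pi$ and $\rho$.

Divide $\mathcal D_k$ into at most $2^q$ classes according to the parities of the integer coordinates of its cubes, and fix a class $\mathcal C$. Distinct cubes of $\mathcal C$ are at distance at least $2^{-k}$. For $P\in\mathcal C$, the function
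\[
 \chi_P=\bigl(1-2^{k+1}\dist(\cdot,P)\bigr)_+
\]
equals one on $P$, vanishes on the other cubes of $\mathcal C$, and has slope $2^{k+1}$. Let $\mathcal R$ be the set of the $2^{(j-k)q}$ cubes of $\mathcal D_j$ contained in $[0,2^{-k}]^q$. For $P\in\mathcal C$ and $R\in\mathcal R$, let $Q(P,R)\in\mathcal D_j$ be the subcube of $P$ that $T_k$ maps onto $R$. Define
\begin{equation}\label{eq:formula}
\begin{gathered}
 U_R=\sum_{P\in\mathcal C}c_{Q(P,R)}\,\chi_P,\qquad
 g_R=\Pi_\eta(U_R,2^jT_j),\\
 g_{\mathcal C}(x)=\min_{R\in\mathcal R}\bigl\{g_R(x)+2K\dist(T_k(x),R)\bigr\}.
\end{gathered}
\end{equation}
Each entry of $U_R$ has slope at most $\rho\,2^{kq}2^{k+1}$. We can thus choose $K\lesssim2^j+2^{k(q+1)}$ to bound both the slopes of all $g_R$ and the Lipschitz constant of $u$. Then $\sigma(g_{\mathcal C})\le3K$.

Fix $P\in\mathcal C$. On $P$ we have $U_R=c_{Q(P,R)}$, so $|g_R-u|\le\eta$ on $Q(P,R)$. Since $T_k$ is an isometry on $P$,
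\[
 \dist(T_k(x),R)=\dist(x,Q(P,R)),\qquad x\in P .
\]
The cubes $Q(P,R)$, $R\in\mathcal R$, cover $P$. Lemma~\ref{lem:min} therefore gives $|g_{\mathcal C}-u|\le\eta$ on $P$, for every $P\in\mathcal C$. Applying the same lemma to the classes, with $3K$ in place of $K$, shows that
\[
 g=\min_{\mathcal C}\Bigl\{g_{\mathcal C}+6K\min_{P\in\mathcal C}\dist(\cdot,P)\Bigr\}
\]
is within $\eta$ of $u$ on $I$. Its slope is at most $9K$.

It remains to count nodes. First compute and store $T_k$, $T_j$, all $\chi_P$, and $\min_{P\in\mathcal C}\dist(\cdot,P)$ for each class. This takes width $O(2^{kq})$ and depth $O(j+1)$. Each $U_R$ is a linear function of the stored values. Every term of the minimum in \eqref{eq:formula} thus needs $O(1)$ further nodes per layer and $O(\log(e/\eta))$ layers. Now apply \eqref{eq:lists} with $M=2^{(j-k)q}$ to each of the at most $2^q$ classes.
\end{proof}

\subsection{Minima and polynomials}

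\begin{lemma}\label{lem:min}
Let $u,g_1,\ldots,g_M$ be $K$-Lipschitz on $I$, and let $E_1,\ldots,E_M\subset I$ be nonempty compact sets with $|g_i-u|\le\eta$ on $E_i$. Then $\min_i\{g_i+2K\dist(\cdot,E_i)\}$ is within $\eta$ of $u$ on $\bigcup_iE_i$.
\end{lemma}

\begin{proof}
The function $g_i-u$ is $2K$-Lipschitz and is at least $-\eta$ on $E_i$. So every term of the minimum is at least $u-\eta$ throughout $I$. On $E_i$, the $i$th term is at most $u+\eta$.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\Pi$ be a polynomial on $\R^p$ and let $\rho>0$. For every $0<\eta\le1$ there is a circuit $\Pi_\eta$ with $|\Pi_\eta-\Pi|\le\eta$ on $[-\rho,\rho]^p$, of width and slope $O(1)$ and depth $O(\log(e/\eta))$. The constants depend only on $\Pi$ and $\rho$.
\end{lemma}

\begin{proof}
On $[0,1]$, put $\phi_j=T_j(2^{-j}-T_j)$, so that $\phi_0(t)=t-t^2$ and $0\le\phi_j\le4^{-j}$. By \eqref{eq:fold}, also $\phi_j=T_{j+1}(2^{-j}-T_{j+1})$. Hence $\phi_j-\phi_{j+1}=2^{-j-1}T_{j+1}$, and summation gives
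\[
 |t|-\sum_{j=1}^d2^{-j}T_j(|t|)=t^2+\phi_d(|t|),\qquad|t|\le1 .
\]
The left side has slope at most two. Keeping only the current fold and the partial sum, it has bounded width and depth $O(d)$. After rescaling, this proves the claim for $t^2$ on any bounded interval.

The polynomials for which the claim holds include the affine functions and are closed under linear combinations. They are closed under squaring, because the values of $\Pi_\eta$ on $[-\rho,\rho]^p$ lie in an interval independent of $\eta$, on which the square is Lipschitz. Since $4uv=(u+v)^2-(u-v)^2$, they are closed under products, and so include all polynomials.
\end{proof}

\subsection{From circuits to networks}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Add copying layers to reach depth $L$. Nodes of slope zero are constant and can be absorbed into the affine functions. Replace every other node $v$ by $z_v=(v-v(0))/\sigma(v)$. This leaves the inputs unchanged, and $|z_v|\le1$ on $I$. If $v=\max\{A,A'\}$, then
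\[
 z_v=\max\{\lambda-c,\ \lambda'-c'\},\qquad
 \lambda=\frac{A-A(0)}{\sigma(v)},\qquad c=\frac{v(0)-A(0)}{\sigma(v)},
\]
with $\lambda',c'$ defined from $A'$ in the same way. By the definition of slope, $\lambda$ and $\lambda'$ are linear forms in the previous normalized nodes with coefficient vectors of $\ell_1$-norm at most one. In particular, $|\lambda|,|\lambda'|\le1$ on $I$. The constants $c,c'$ are nonnegative and one of them is zero. If the other exceeds two, lowering it to two does not change the maximum on $I$.

Assign one GroupSort2 pair to each node, give its smaller coordinate zero outgoing weights, and set unused pairs to zero. The hidden rows then have absolute sum at most one, and the hidden biases are at most two in absolute value. The output row has absolute sum $\sigma(g)$, and the output bias is $g(0)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:walsh}}\label{app:walsh}
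We improve the slope in Lemma~\ref{lem:scale} to $O(2^j+2^{k(q/2+1)})$, keeping the same orders of width and depth. The proof of Theorem~\ref{th:main} then applies verbatim with $q/2+1$ in place of $q+1$. Only the computation of $U_R$ changes.

A class $\mathcal C$ has $2^p$ cubes for an integer $0\le p\le kq$. Index them by $\nu\in\{0,1\}^p$ and define
\[
 \omega_\xi=\sum_\nu(-1)^{\xi\cdot\nu}\chi_\nu,\qquad\xi\in\{0,1\}^p .
\]
We compute these functions by the recursion of the fast Walsh--Hadamard transform \citep{FinoAlgazi}. Splitting $\mathcal C$ by the last bit writes each $\omega_\xi$ as $v+v'$ or $v-v'$, where $v$ and $v'$ are Walsh sums over the two halves. At most one $\chi_\nu$ is nonzero at any point, so $vv'=0$ and
\[
 (v+v')_\pm=\max\{v_\pm,v'_\pm\},\qquad (v-v')_\pm=\max\{v_\pm,v'_\mp\}.
\]
Starting from $(\chi_\nu)_+=\chi_\nu$ and $(\chi_\nu)_-=0$, we obtain all $(\omega_\xi)_\pm$ in $p$ layers of $2^{p+1}$ nodes, using only maxima. Hence $\omega_\xi=(\omega_\xi)_+-(\omega_\xi)_-$ has slope at most $2^{k+2}$. We store these functions in place of the $\chi_\nu$.

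Each entry of $U_R$ has the form $\sum_\nu c_\nu\chi_\nu$ with $|c_\nu|\le\rho$. By orthogonality it equals $\sum_\xi\hat c_\xi\,\omega_\xi$, where $\hat c_\xi=2^{-p}\sum_\nu(-1)^{\xi\cdot\nu}c_\nu$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
 \sum_\xi|\hat c_\xi|\le2^{p/2}\Bigl(\sum_\xi\hat c_\xi^{\,2}\Bigr)^{1/2}
 =\Bigl(\sum_\nu c_\nu^2\Bigr)^{1/2}\le\rho\,2^{kq/2}.
\]
Computed in this way, the entries of $U_R$ have slope $O(2^{k(q/2+1)})$, as required.\qed

\end{document}
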